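\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fld}{\mathbb{K}}
\newcommand{\tid}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\C\boxtimes\overline{\C}}
\newcommand{\Nim}{\mathsf{Nim}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\mt}{\mathsf{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\widetilde{\mathrm{coev}}}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
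\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\newtheorem{DEF}[THM]{Definition}

\title[Modular invariants of exact module categories]{Modular invariants and NIM-reps without pivotality or semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every exact module category over a modular finite tensor category, in any characteristic, we attach an object $W$ of the Drinfeld centre, and we prove that its matrix $Z$ of composition multiplicities is modular invariant. For each simple projective object $Q$, the entry $Z_{Q,Q^\vee}$ equals the corresponding multiplicity in the NIM-rep. The other diagonal entries bound the remaining multiplicities. In the semisimple case this removes the pivotality hypothesis from a theorem of King and Hardiman. The restriction to projective $Q$ cannot be lifted: we exhibit two pivotal module categories with the same $Z$ whose multiplicities differ at every non-projective simple object. Finally, $W$ is the full centre exactly when the module category is pivotal. The full centre is then a modular Frobenius algebra, which verifies the torus constraint left open by Fuchs and Schweigert.
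\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how far the spectrum of a NIM-rep can be read off the diagonal of a modular invariant. The coincidence of the two goes back to the ADE classification~\cite{CIZ}. B\"ockenhauer, Evans and Kawahigashi proved it for subfactors~\cite[Theorem~4.16]{BEK}, and Fuchs, Runkel and Schweigert related the torus and annulus partition functions of special symmetric Frobenius algebras~\cite[Section~5]{FRS}. Most recently, King and Hardiman proved it for pivotal module categories over modular fusion categories in characteristic zero~\cite[Corollary~5.2]{KH}. Their modular invariant is the multiplicity matrix of the full centre.

A small example shows what goes wrong without pivotality, and also what the remedy should be. Take the toric code, with simple objects $\tid,g,h,gh$, where $g$ and $h$ have trivial self-braiding. Give it the spherical structure with $d(g)=-1$ and $d(h)=1$, so that $\theta_g=-1$ and $\theta_h=\theta_{gh}=1$. The category of modules over the algebra $\tid\oplus g$ has full centre
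\[
(\tid\oplus g)\boxtimes(\tid\oplus g).
\]
Its multiplicity matrix does not commute with $T$. It also has the wrong diagonal: $g$ acts as the identity on the NIM-rep, whereas the characters labelled by $\tid$ and $g$ take the value $-1$ on $g$. The characters that do occur are labelled by $h$ and $gh$. They form the diagonal of
\[
(h\oplus gh)\boxtimes(h\oplus gh),
\]
whose multiplicity matrix commutes with both $S$ and $T$.

We show that such a replacement for the full centre always exists. Let $\fld$ be an algebraically closed field of any characteristic, let $\C$ be a modular finite tensor category over $\fld$, not necessarily semisimple, and let $\M$ be an exact $\C$-module category. Write $\I$ for a set of representatives of the simple objects of $\C$. The fusion algebra $F=\Gr(\C)\ot\fld$ acts on the NIM-rep $\Nim=\Gr(\M)\ot\fld$, and each $I\in\I$ defines a character $\lambda_I$ of $F$. We define an object $W$ of $\CC$, which represents twisted module traces on $\M$, and we let $Z_{IJ}$ be the composition multiplicity of $I\boxtimes J$ in $W$. Our main result has two parts. The first is that the partition function
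\[
\sum_{I,J\in\I} Z_{IJ}\,\chi_I\ot\chi_J \quad\text{is fixed by $S$ and $T$}
\]
(Theorem~\ref{thm:invariance}). The second is that the multiplicities of the characters of $F$ in $\Nim$ satisfy
\begin{align*}
[\Nim:\lambda_Q]&=Z_{Q,Q^\vee} &&\text{for every projective } Q\in\I,\\
[\Nim:\lambda]&\le\sum_{\lambda_I=\lambda}Z_{I,I^\vee} &&\text{for every }\lambda\in\Spec F
\end{align*}
(Theorem~\ref{thm:diagonal}). When $\C$ is semisimple all objects are projective, so the correspondence holds in full for every finite semisimple module category (Corollary~\ref{cor:fusion}). In characteristic zero there is always at least one simple projective object~\cite{GR}.

One would like $Z$ to determine the whole spectrum in general. This is false, even for pivotal module categories over $\mathbb{C}$. For the small quantum group of $\mathfrak{sl}_2$ at a root of unity of prime order $\ell\ge5$, all indecomposable exact module categories have the same matrix $Z$, but none of the non-projective multiplicities is constant (Corollary~\ref{cor:sharp}).

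The invariance theorem also has an application to logarithmic conformal field theory. Fuchs and Schweigert proposed the full centre of a pivotal module category as the algebra of bulk fields~\cite{FS21}. They checked the genus-zero sewing constraints and left open the two in genus one. Modular invariance was known for the regular module category of a factorisable ribbon Hopf algebra and its twists by automorphisms~\cite{FSSt}. The strongest result we know of is due to Woike~\cite{Wo}, who constructs correlators from any special symmetric Frobenius algebra in $\C$. We prove the torus constraint for all pivotal module categories (Corollary~\ref{cor:frobenius}), including those that come from no special algebra (Remark~\ref{rem:notspecial}). The other genus-one constraint, the Cardy condition on the annulus, is not treated here.

Several of our tools are borrowed. The module structure of the Nakayama functor and its relation to traces come from~\cite{FSS,SS}. The embedding of $\Nim$ into a space of class functions is due to Shimizu in the pivotal case~\cite{Sh20}. The use of Hopf links in Lemma~\ref{lem:separate} follows Gainutdinov and Runkel~\cite{GR}. Proposition~\ref{prop:encircle} is modelled on the projection onto local modules of Kirillov and Ostrik~\cite{KO}. Their projection needs a separable algebra with trivial twist, and the main step of our proof is to dispense with both conditions.

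We do not include the normalisation $Z_{\tid,\tid}=1$ in the term \emph{modular invariant}. For semisimple $\C$ and indecomposable $\M$ it holds exactly when $\M$ is pivotal. In positive characteristic, invariance is an identity in a $\fld$-vector space, while the statements about multiplicities concern integers.

Section~\ref{sec:prelim} collects the results we quote, and Section~\ref{sec:W} constructs $W$. Sections~\ref{sec:modules} and~\ref{sec:spec} compare its diagonal part with the NIM-rep. Modular invariance is proved in Section~\ref{sec:invariance} and applied to the full centre in Section~\ref{sec:centre}. Section~\ref{sec:uq} contains the counterexample.

\section{Preliminaries on the centre}\label{sec:prelim}

Our terminology follows~\cite{EGNO}. Throughout, $\C$ is \emph{modular}: it is a finite ribbon category in which every transparent object is a direct sum of copies of $\tid$. We suppress associativity constraints, denote identity morphisms by $1$ and composition by juxtaposition, and put $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. The twist satisfies $\theta_{X\ot Y}=c^2_{X,Y}(\theta_X\ot\theta_Y)$.

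Let $\ev_X\colon X^\vee\ot X\to\tid$ and $\coev_X\colon\tid\to X^\vee\ot X$ be the duality morphisms. A morphism $f\colon X\ot m\to X\ot n$ in a module category has the \emph{partial trace}
\[
\tr_X f=(\ev_X\ot1_n)(1_{X^\vee}\ot f)(\coev_X\ot1_m)\colon m\to n .
\]
It is cyclic in $X$ and satisfies $\tr_{X\ot Y}=\tr_Y\tr_X$ and $\tr_X c_{X,X}=\theta_X$. If $f_X$ is natural in $X$, then $X\mapsto\tr_Xf_X$ is additive on short exact sequences.

An object $V$ of the Drinfeld centre $\cZ=\cZ(\C)$ consists of an object $V^\flat$ of $\C$ and a half-braiding $\sigma_X\colon V^\flat\ot X\to X\ot V^\flat$. The braiding of $\cZ$ is $c_{V,V'}=\sigma_{V'^\flat}$, and its pivotal structure is that of $\C$. By~\cite[Theorem~1.1]{Sh19}, $\cZ$ is modular and we may identify it with $\CC$ through
\begin{equation}\label{eq:factor}
X\boxtimes Y\mapsto\big(X\ot Y,\ (c_{X,-}\ot1)(1\ot c_{-,Y}^{-1})\big).
\end{equation}

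A finite module category $\M$ is \emph{exact} if $P\ot m$ is projective for all projective $P\in\C$ and all $m\in\M$. For semisimple $\C$ this means that $\M$ is semisimple. Projective and injective objects of an exact module category coincide, and such a category is a direct sum of indecomposable ones~\cite[Section~7.6]{EGNO}. The two main theorems are additive in $\M$, so \emph{from now on $\M$ is exact and indecomposable}.

Let $\D$ be the finite tensor category of right exact $\C$-module endofunctors of $\M$, with composition as tensor product. The module structure of $G\in\D$ is written $s^G_{X,m}\colon G(X\ot m)\to X\ot Gm$. There is a tensor functor
\[
U\colon\cZ\to\D,\qquad UV=V^\flat\ot-,\qquad s^{UV}_{X,m}=\sigma_X\ot1_m .
\]
We usually omit $U$ on morphisms. The maps $s^G_{V^\flat,-}$ define a half-braiding $\beta_{G,V}\colon G\ot UV\to UV\ot G$, and $\beta_{UV',V}=c_{V',V}$. We use the following known facts.

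\begin{itemize}
\item[(D1)] The functor $V\mapsto(UV,\beta_{-,V})$ is a tensor equivalence from $\cZ$ to the centre of $\D$ (\cite{Sch}, \cite[Section~7.16]{EGNO}).
\item[(D2)] The right adjoint $R$ of $U$ is exact and faithful. In particular the counit $\varepsilon_G\colon URG\to G$ is epic. For $X\in\C$, the counit induces a bijection $\Hom_\C(X,(RG)^\flat)\cong\Nat(X\ot-,G)$ \cite[Section~3]{Sh20}.
\item[(D3)] Put $A=R(\id_\M)$ and $\varepsilon=\varepsilon_{\id_\M}$. The morphism $\nabla\colon A\ot A\to A$ with adjunct $\varepsilon\ot\varepsilon$ makes $A$ a commutative algebra, the \emph{full centre} of $\M$. The morphisms with adjuncts $\varepsilon\ot\varepsilon_G$ and $\varepsilon_G\ot\varepsilon$ make $RG$ a left and a right $A$-module, and $R$ is an equivalence onto the category of left $A$-modules. The morphisms
\[
A\ot V\to R(UV),\qquad RG\ot V\to R(G\ot UV)
\]
with adjuncts $\varepsilon\ot1$ and $\varepsilon_G\ot1$ are invertible, and the first is a map of left $A$-modules~\cite[Section~6]{BN}.
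\end{itemize}

\section{Introducing $W$}\label{sec:W}

\begin{DEF}\label{def:trace}
Let $G$ be a right exact endofunctor of $\M$. A \emph{$G$-trace} is a family of linear forms $t_P\colon\Hom_\M(P,GP)\to\fld$, indexed by the projective objects of $\M$, such that
\begin{equation}\label{eq:cyclic}
t_P(gf)=t_{P'}(G(f)g)\qquad\text{for } f\colon P\to P',\ g\colon P'\to GP .
\end{equation}
If $G\in\D$, we call $t$ a \emph{$G$-module trace} when in addition
\begin{equation}\label{eq:partial}
t_{X\ot P}(f)=t_P\big(\tr_X(s^G_{X,P}f)\big)\qquad\text{for } X\in\C,\ f\colon X\ot P\to G(X\ot P).
\end{equation}
For $G=\id_\M$ we speak of \emph{traces} and \emph{module traces}. We call $\M$ \emph{pivotal} if it has a non-zero module trace.
\end{DEF}

Section~\ref{sec:centre} compares this notion of pivotality with those of~\cite{KH,FS21}.

Let $\nu$ be the right exact Nakayama functor of $\M$. If $\M$ is the category of modules over a finite-dimensional algebra $B$, then $\nu=B^*\ot_B-$. It is an equivalence because $B$ is self-injective. The natural isomorphism $\Hom(m,\nu P)\cong\Hom(P,m)^*$, for projective $P$, amounts to a $\nu$-trace $\tau$ for which the pairings
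\begin{equation}\label{eq:pairing}
\Hom(P,m)\times\Hom(m,\nu P)\to\fld,\qquad(f,g)\mapsto\tau_P(gf)
\end{equation}
are perfect. The next lemma is a form of results in~\cite{FSS,SS}. We prove it in order to fix conventions.

\begin{LEMMA}\label{lem:nakayama}
The map $\alpha\mapsto\tau(\alpha\circ-)$ is a bijection from $\Nat(G,\nu)$ to the space of $G$-traces. Moreover, $\nu$ is an invertible object of $\D$ in such a way that, for $G\in\D$, this bijection takes $\Hom_\D(G,\nu)$ onto the space of $G$-module traces.
\end{LEMMA}

\begin{proof}
By~\eqref{eq:pairing}, families of linear forms $t_P$ correspond to families of morphisms $\alpha_P\colon GP\to\nu P$. Condition~\eqref{eq:cyclic} becomes $\nu(f)\alpha_P=\alpha_{P'}G(f)$. A natural transformation between right exact functors extends uniquely from the projective objects, which proves the first claim.

Now let $X\in\C$. The pairing
\begin{equation}\label{eq:pairingX}
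\Hom(X\ot P,m)\times\Hom(m,X\ot\nu P)\to\fld,\qquad(f,g)\mapsto\tau_P(\tr_X(gf))
\end{equation}
is perfect, since duality turns it into~\eqref{eq:pairing} for the object $X^\vee\ot m$. So $X\ot\nu P$ and $\nu(X\ot P)$ represent the same functor, and there is a unique isomorphism $s^\nu_{X,P}$ for which $\tau$ satisfies~\eqref{eq:partial}. It is natural in $P$ and $X$ by the cyclicity of $\tau$ and of $\tr_X$. Uniqueness and $\tr_{X\ot Y}=\tr_Y\tr_X$ give
\[
s^\nu_{X\ot Y,P}=(1_X\ot s^\nu_{Y,P})\,s^\nu_{X,Y\ot P}.
\]
Extending $s^\nu$ from the projective objects makes $\nu$ a module equivalence.

Finally, take $t=\tau(\alpha\circ-)$. The two sides of~\eqref{eq:partial} are the values of~\eqref{eq:pairingX} on $(f,\,s^\nu_{X,P}\alpha_{X\ot P})$ and on $(f,\,(1\ot\alpha_P)s^G_{X,P})$. They agree for all $f$ exactly when $\alpha$ is a morphism in $\D$.
\end{proof}

\begin{DEF}
Put $W=R(\nu)\in\cZ$. For $I,J\in\I$, let $Z_{IJ}$ be the multiplicity of $I\boxtimes J$ as a composition factor of $W$.
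\end{DEF}

Thus $\Hom_\cZ(V,W)$ is the space of $UV$-module traces, naturally in $V$.

\begin{PROP}\label{prop:twist}
The twist of $W$ is the identity.
\end{PROP}

\begin{proof}
Let $t$ be the $UW$-module trace corresponding to $1_W$, and let $f\colon P\to W^\flat\ot P$. Apply~\eqref{eq:cyclic} with $P'=W^\flat\ot P$ and $g=1$, and then~\eqref{eq:partial} with $X=W^\flat$. This gives
\[
t_P(f)=t_{W^\flat\ot P}(1\ot f)=t_P\big(\tr_{W^\flat}((c_{W,W}\ot1)(1\ot f))\big)=t_P\big((\theta_W\ot1)f\big).
\]
So $1_W$ and $\theta_W$ correspond to the same $UW$-module trace.
\end{proof}

\section{The diagonal part as a module over the fusion algebra}\label{sec:modules}

For $X\in\C$, let $E_X\in\End(\id_\C)$ be the operator that encircles an object with an $X$-loop:
\[
E_X(Y)=\tr_X c^2_{X,Y}\colon Y\to Y .
\]
This defines an algebra homomorphism $E\colon F\to\End(\id_\C)$. It is injective, because it is the composite of the internal character map, which is injective~\cite{Sh17}, with the Drinfeld map, which is bijective~\cite{Sh19}. For $I\in\I$ define $\lambda_I\in\Spec F=\Hom_{\mathrm{alg}}(F,\fld)$ by
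\[
E_{X^\vee}(I)=\lambda_I(X)\,1_I .
\]
For semisimple $\C$ these are the characters of~\cite[Section~4]{KH}. Given an $F$-module $H$, we write $H_\lambda$ for its generalised $\lambda$-eigenspace and put $[H:\lambda]=\dim H_\lambda$.

Following~\cite{KH}, the \emph{diagonal part} of $V\in\cZ$ is the $F$-module
\[
\Diag(V)=\Hom_\C(\tid,V^\flat),\qquad X\cdot w=\tr_{X^\vee}\big(\sigma_{X^\vee}(w\ot1)\big).
\]
It is a left exact functor of $V$.

\begin{LEMMA}\label{lem:diagsimple}
For $I,J\in\I$, the module $\Diag(I\boxtimes J)$ is zero unless $J=I^\vee$. In that case it is one-dimensional with character $\lambda_I$.
\end{LEMMA}

\begin{proof}
The dimension is that of $\Hom_\C(\tid,I\ot J)$. For $w\colon\tid\to I\ot J$ and $Y\in\C$, naturality of the braiding gives $w\ot1_Y=(1\ot c_{Y,J})(c_{Y,I}\ot1)(1_Y\ot w)$. By~\eqref{eq:factor},
\[
\sigma_Y(w\ot1_Y)=(c^2_{Y,I}\ot1_J)(1_Y\ot w).
\]
Now put $Y=X^\vee$ and apply $\tr_Y$.
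\end{proof}

Let $\Tr(\M)$ be the space of traces on $\M$, with the operators
\[
(X\cdot t)_P(f)=t_{X^\vee\ot P}(1\ot f).
\]
Each $m\in\M$ has a character $\ch(m)\in\Tr(\M)$. Its value on $f\in\End(P)$ is the trace of the linear map $g\mapsto gf$ on $\Hom(P,m)$.

\begin{PROP}\label{prop:diagW}
There is an isomorphism of $F$-modules $\Diag(W)\cong\Tr(\M)$. The map $\ch$ identifies $\Nim$ with the submodule of traces that vanish on all nilpotent endomorphisms.
\end{PROP}

\begin{proof}
Let $t$ be the $UW$-module trace corresponding to $1_W$. By (D2) with $X=\tid$ and Lemma~\ref{lem:nakayama}, the formula $t^w_P(f)=t_P(w\ot f)$ defines a bijection $w\mapsto t^w$ from $\Diag(W)$ to $\Tr(\M)$. By~\eqref{eq:partial},
\[
(X\cdot t^w)_P(f)=t_{X^\vee\ot P}(w\ot1\ot f)=t_P\big((X\cdot w)\ot f\big),
\]
so the bijection respects the action.

The character $\ch(m)$ is additive on short exact sequences because $\Hom(P,-)$ is exact. The isomorphism $\Hom(P,X\ot m)\cong\Hom(X^\vee\ot P,m)$ shows that $\ch(X\ot m)=X\cdot\ch(m)$. Characters clearly vanish on nilpotent endomorphisms.

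Let $m_i$ be the simple objects of $\M$ and $P_i$ their projective covers. By~\eqref{eq:cyclic}, the trace of an endomorphism of a direct sum is the sum of the traces of its diagonal blocks. Also, $\End(P_i)$ is spanned by the identity and nilpotent elements. So a trace that vanishes on nilpotent endomorphisms is determined by its values on the $1_{P_i}$. As $\ch(m_j)_{P_i}(1)=\delta_{ij}$, the $\ch(m_j)$ form a basis of the space of such traces.
\end{proof}

\begin{REM}\label{rem:enc}
Suppose that $\M$ has a module trace $t\neq0$. The corresponding morphism $\id_\M\to\nu$ is invertible, as both objects are simple in $\D$. Hence $t$ is non-degenerate, and $\alpha\mapsto t(\alpha\circ-)$ identifies $\End(\id_\M)$ with $\Tr(\M)$. By~\eqref{eq:partial}, the action of $X$ becomes $\alpha\mapsto\tr_{X^\vee}\alpha_{X^\vee\ot-}$. This is the encircling module $\Enc$ of King and Hardiman, so $\Nim$ embeds in $\Enc$. The embedding is onto exactly when $\M$ is semisimple, since a non-degenerate trace cannot vanish on a non-zero radical. The comparison of $\Nim$ with $\Enc$ does not use the braiding, and it recovers~\cite[Theorem~2.7]{KH}.
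\end{REM}

\section{$\Spec F$ and projective objects}\label{sec:spec}

It remains to see which eigenspaces of $\Tr(\M)$ lie inside $\Nim$. The next lemma supplies traces that vanish on nilpotent endomorphisms.

\begin{LEMMA}\label{lem:nilpotent}
Let $t\in\Tr(\M)$, let $P\in\C$ be projective, and let $\alpha$ be a natural endomorphism of the functor $P\ot-$ on $\M$. Then $t_{P\ot m}(\alpha_m(1\ot f))=0$ for every nilpotent $f\in\End(m)$.
\end{LEMMA}

\begin{proof}
Filter $P\ot m$ by the subobjects $P\ot\ker f^i$. The successive quotients are projective because $\M$ is exact, so the filtration splits. The map $\alpha_m$ preserves the filtration and $1\ot f$ lowers it. Hence all diagonal blocks of $\alpha_m(1\ot f)$ are zero.
\end{proof}

A modular category is unimodular~\cite[Proposition~4.5]{ENO}. Therefore the regular module category $\C$ has a non-degenerate module trace $\mt$, the \emph{modified trace}~\cite{GKP,SS}.

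\begin{LEMMA}\label{lem:separate}
Let $Q\in\I$ be projective. Then $\lambda_Q(P)\neq0$ for some projective $P\in\C$, and $\lambda_I\neq\lambda_Q$ for all $I\in\I\setminus\{Q\}$.
\end{LEMMA}

\begin{proof}
Non-degeneracy gives $\mt_Q(1)\neq0$. Let $P$ be an indecomposable projective object. By~\eqref{eq:partial} and~\eqref{eq:cyclic},
\[
\mt_P(E_Q(P))=\mt_{Q\ot P}(c^2_{Q,P})=\mt_{P\ot Q}(c^2_{P,Q})=\lambda_Q(P^\vee)\,\mt_Q(1).
\]
For nilpotent $f\in\End(P)$, Lemma~\ref{lem:nilpotent} gives
\[
\mt_P(E_Q(P)f)=\mt_{Q\ot P}\big(c^2_{Q,P}(1\ot f)\big)=0 .
\]
Since $\mt$ is non-degenerate, these two formulae determine $E_Q(P)$. So the natural transformation $E_Q/\mt_Q(1)$ is determined by the values of $\lambda_Q$ on projective objects, and it vanishes if they do. The injectivity of $E$ now gives the first claim, and also the second claim for projective $I$.

If $\lambda_I(P)\neq0$ for a projective $P$, then $1_I$ factors through the projective object $P^{\vee\vee}\ot P^\vee\ot I$. Hence $\lambda_I=\lambda_Q$ forces $I$ to be projective.
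\end{proof}

\begin{THM}\label{thm:diagonal}
Let $\M$ be an exact module category over a modular finite tensor category $\C$. For every projective $Q\in\I$,
\[
[\Nim:\lambda_Q]=Z_{Q,Q^\vee}.
\]
For every $\lambda\in\Spec F$,
\[
[\Nim:\lambda]\le\sum_{I\in\I,\ \lambda_I=\lambda}Z_{I,I^\vee}.
\]
\end{THM}

\begin{proof}
Apply the left exact functor $V\mapsto\Diag(V)_\lambda$ to a composition series of $W$. Proposition~\ref{prop:diagW} and Lemma~\ref{lem:diagsimple} give
\begin{equation}\label{eq:chain}
[\Nim:\lambda]\le[\Diag(W):\lambda]\le\sum_{\lambda_I=\lambda}Z_{I,I^\vee}.
\end{equation}

Now take $\lambda=\lambda_Q$. By Lemma~\ref{lem:separate}, the right-hand side of~\eqref{eq:chain} is $Z_{Q,Q^\vee}$. The simple object $Q\boxtimes Q^\vee$ is projective and injective, so all its occurrences in $W$ split off as direct summands. The second inequality is therefore an equality.

Choose a projective $P\in\C$ with $\lambda_Q(P)\neq0$. It acts invertibly on $\Tr(\M)_{\lambda_Q}$, so every element of this space has the form $P\cdot t$. By Lemma~\ref{lem:nilpotent} for $P^\vee$, such a trace vanishes on nilpotent endomorphisms. It lies in $\Nim$ by Proposition~\ref{prop:diagW}, so the first inequality is an equality too.
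\end{proof}

\begin{REM}\label{rem:regular}
For $\M=\C$ we have $\nu\cong\id$ by Remark~\ref{rem:enc}, and evaluation at $\tid$ identifies $U$ with the forgetful functor. Writing $P_I$ for the projective cover of $I$, we get
\[
Z_{IJ}=\dim\Hom_\cZ(P_I\boxtimes P_J,A)=\dim\Hom_\C(P_I\ot P_J,\tid)=\dim\Hom_\C(P_I,P_J^\vee).
\]
By unimodularity $P_J^\vee\cong P_{J^\vee}$, so this is the Cartan matrix up to charge conjugation.
\end{REM}

\section{Modular invariance of $W$}\label{sec:invariance}

Proposition~\ref{prop:twist} will give invariance under one Dehn twist of the torus. For the other, we show that encircling an object with a $W$-loop produces a morphism that factors through copies of $W$. We begin by characterising $W$ among $A$-modules.

For a left $A$-module $(N,\mu)$ in $\cZ$, put
\[
\delta_N=\mu\,c_{N,A}(1\ot\theta_A)-\mu\,c_{A,N}^{-1}\colon N\ot A\to N .
\]
If $\theta_N=1$, then $\mu=\mu\,\theta_{A\ot N}=\mu\,c_{N,A}(1\ot\theta_A)c_{A,N}$. Thus
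\begin{equation}\label{eq:deltazero}
\theta_N=1\quad\Longrightarrow\quad\delta_N=0 .
\end{equation}

\begin{LEMMA}\label{lem:unique}
Let $G\in\D$. If $\delta_{RG}=0$, then $G$ is a direct sum of copies of $\nu$. For arbitrary $G$, the cokernel of $\delta_{RG}$ is a direct sum of copies of $W$.
\end{LEMMA}

\begin{proof}
Define morphisms $G\ot UA\to G$, natural in $G$, by
\[
\pi_G=(\varepsilon\ot1_G)\beta_{G,A},\qquad\partial_G=\pi_G(1_G\ot\theta_A)-1_G\ot\varepsilon .
\]
Naturality of $\beta$ in its first argument gives
\[
(1\ot\varepsilon_G)c_{RG,A}=\beta_{G,A}(\varepsilon_G\ot1),\qquad(1\ot\varepsilon)c_{A,RG}=\varepsilon\ot1 .
\]
So the adjunct of $\delta_{RG}$ is $\partial_G(\varepsilon_G\ot1)$. In other words, $\delta_{RG}=R(\partial_G)$ under the isomorphism $RG\ot A\cong R(G\ot UA)$ of (D3). As $R$ is faithful, $\delta_{RG}=0$ if and only if $\partial_G=0$. In particular $\partial_\nu=0$, by~\eqref{eq:deltazero} and Proposition~\ref{prop:twist}.

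\emph{If $\pi_K=1_K\ot\varepsilon$, then $K$ is a direct sum of copies of $\id_\M$.} This is the known fact that the full centre has only trivial local modules, and we recall the argument. Every morphism $f\colon UV\to\id_\M$ in $\D$ has the form $\varepsilon\,U(\tilde f)$, so $(f\ot1)\beta_{K,V}=1\ot f$. Given $g\colon UV\to UV'$ in $\D$, apply this to $f=\ev_{V'}(1\ot g)$ and to $f=\ev_{V'}$. We obtain
\[
(\ev_{V'}\ot1)\Big(1\ot\big[(g\ot1)\beta_{K,V}-\beta_{K,V'}(1\ot g)\big]\Big)(\beta_{K,V'^\vee}\ot1)=0,
\]
so the square bracket vanishes. Hence $\beta_{K,V}$ is natural for all morphisms of $\D$ between objects of the form $UV$.

By (D2), every object of $\D$ is a quotient of some $UV$, and so every projective object is a summand of one. It follows that $\beta_{K,-}$ extends uniquely to a natural isomorphism $\gamma_H\colon K\ot H\to H\ot K$ on $\D$. It is multiplicative in $H$, because it is so on the objects $UV$. By (D1), $(K,\gamma^{-1})\cong(UV_0,\beta_{-,V_0})$ for some $V_0\in\cZ$. Taking $H=UV$ gives $c_{V,V_0}=c_{V_0,V}^{-1}$ for all $V$. So $V_0$ is transparent, and is therefore a direct sum of copies of $\tid$.

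\emph{If $\partial_G=0$, then $G$ is a direct sum of copies of $\nu$.} The hypothesis says that $\pi_G=1_G\ot\varepsilon\theta_A^{-1}$. Put $H=\nu^{-1}$. Then
\[
\pi_{G\ot H}=(\pi_G\ot1_H)(1_G\ot\beta_{H,A})=1_G\ot\rho,\qquad\text{where }\rho=(\varepsilon\theta_A^{-1}\ot1_H)\beta_{H,A}.
\]
The morphism $\rho$ does not depend on $G$, so we may compute it by taking $G=\nu$. As $\nu\ot H\cong\id_\M$ and $\pi_{\id_\M}=\varepsilon$, we find $\rho=1_H\ot\varepsilon$. The previous step now applies to $K=G\ot H$.

\emph{The cokernel.} Let $G$ be arbitrary and let $p\colon G\to\bar G$ be the cokernel of $\partial_G$. Then $\partial_{\bar G}(p\ot1)=p\,\partial_G=0$, so $\partial_{\bar G}=0$ and $\bar G\cong\nu^{\oplus n}$ for some $n\ge0$. Since $R$ is exact, the cokernel of $\delta_{RG}$ is $R\bar G\cong W^{\oplus n}$.
\end{proof}

\begin{PROP}\label{prop:encircle}
Let $N$ be a right $A$-module with action $a$, and let $X\in\cZ$. Then the morphism
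\[
\xi_X=\tr_N\big(c^2_{N,X}(a\ot1_X)\big)\colon A\ot X\to X
\]
factors through a direct sum of copies of $W$. In particular, $\theta_X\xi_X=\xi_X$.
\end{PROP}

\begin{proof}
Let $Y=A\ot X$ be the free left module, with action $\mu=\nabla\ot1_X$. Put $\psi=c^2_{N,X}(a\ot1_X)\colon N\ot Y\to N\ot X$. Associativity of $a$ gives
\begin{equation}\label{eq:assoc}
\tr_N\big(\psi(a\ot1_Y)\big)=\xi_X\,\mu .
\end{equation}
By naturality of the braiding,
\[
\psi=(a\ot1_X)\,c^2_{N\ot A,X}=(a\ot1_X)(1_N\ot c_{X,A})(c^2_{N,X}\ot1_A)(1_N\ot c_{A,X}).
\]
Consequently
\begin{align*}
(a\ot1_X)(1_N\ot c_{X,A})(\psi\ot1_A)&=\psi\,(1_N\ot c_{A,X}^{-1})(a\ot1_X\ot1_A)\\
&=\psi\,(a\ot1_Y)(1_N\ot1_A\ot c_{A,X}^{-1}).
\end{align*}
Apply $\tr_N$ to this equation. On the left, Lemma~\ref{lem:slide} carries $a$ once around the $N$-loop. Using~\eqref{eq:assoc} on both sides, we obtain
\[
\xi_X\,\mu\,c_{Y,A}(1_Y\ot\theta_A)=\xi_X\,\mu\,(1_A\ot c_{A,X}^{-1})=\xi_X\,\mu\,c_{A,Y}^{-1},
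\]
where the last equality holds because $A$ is commutative. Thus $\xi_X\delta_Y=0$. By (D3), $Y\cong R(UX)$ as a left $A$-module, so Lemma~\ref{lem:unique} gives the factorisation. The final claim follows from $\theta_W=1$ and the naturality of $\theta$.
\end{proof}

We now recall Lyubashenko's modular transformations~\cite{Ly}. Let $\LL=\int^{X\in\cZ}X^\vee\ot X$, with structure maps $i_X\colon X^\vee\ot X\to\LL$. It is a Hopf algebra with a non-zero integral $\Lambda\colon\tid\to\LL$. Define $\Omega\colon\LL\ot\LL\to\LL$ and $S,T\in\End(\LL)$ by
\begin{gather*}
\Omega(i_X\ot i_Y)=(\ev_X\ot i_Y)(1\ot c^2_{X,Y^\vee}\ot1),\\
S=\Omega(1\ot\Lambda),\qquad T\,i_X=i_X(1\ot\theta_X)=i_X(\theta_{X^\vee}\ot1).
\end{gather*}
Lyubashenko proved that $S$ and $T$ are invertible and that $(ST)^3$ is a non-zero multiple of $S^2$. There is a unique scaling of $\Lambda$ for which
\begin{equation}\label{eq:braid}
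(ST)^3=S^2,
\end{equation}
and we use this anomaly-free normalisation.

The \emph{character} of $X\in\cZ$ is $\chi_X=i_X\coev_X\colon\tid\to\LL$. It is additive on short exact sequences. The coend of $\CC$ is the external product of the coends of its two factors, and $\chi_{I\boxtimes J}=\chi_I\ot\chi_J$. If $\C$ is semisimple with modular data $(\mathsf{S},\mathsf{T})$, then $S$ and $T$ act on these characters as $\mathsf{S}\ot\mathsf{S}^{-1}$ and $\mathsf{T}\ot\mathsf{T}^{-1}$.

\begin{THM}\label{thm:invariance}
Let $\M$ be an exact module category over a modular finite tensor category $\C$, and let $a$ be the right action of $A$ on $W$. Then the morphism
\[
v=i_W(1\ot a)(\coev_W\ot1_A)\colon A\to\LL
\]
satisfies $Sv=v=Tv$. In particular, $\chi_W=\sum_{I,J}Z_{IJ}\,\chi_I\ot\chi_J$ is fixed by $S$ and $T$.
\end{THM}

\begin{proof}
Proposition~\ref{prop:twist} gives $Tv=v$. Take $N=W$ in Proposition~\ref{prop:encircle}. The definition of $\Omega$ gives
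\[
\Omega(v\ot i_Y)=i_Y(\xi_{Y^\vee}\ot1_Y)\qquad\text{for all }Y\in\cZ .
\]
Since $\theta_{Y^\vee}\xi_{Y^\vee}=\xi_{Y^\vee}$, it follows that $T\Omega(v\ot1)=\Omega(v\ot1)$. Composing with $1\ot\Lambda$ yields $TSv=Sv$.

By~\eqref{eq:braid}, $S=TSTST$, and therefore
\[
TSv=Sv=TSTSTv=TSTSv=TSSv .
\]
Cancelling $TS$ gives $v=Sv$. The last statement follows by composing $v$ with the unit of $A$.
\end{proof}

\begin{COR}\label{cor:fusion}
Let $\M$ be any finite semisimple module category over a modular fusion category. Then $Z$ commutes with the modular data, and for every $I\in\I$ the multiplicity of $\lambda_I$ in the NIM-rep is $Z_{I,I^\vee}$. If $\M$ is indecomposable, then $Z_{\tid,\tid}$ is $1$ when $\M$ is pivotal and $0$ otherwise.
\end{COR}

\begin{proof}
The first two claims are Theorems~\ref{thm:invariance} and~\ref{thm:diagonal}. For the third, $Z_{\tid,\tid}=\dim\Hom_\D(\id_\M,\nu)$. Both objects are simple, and this space consists of the module traces by Lemma~\ref{lem:nakayama}.
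\end{proof}

\section{$W$ and the full centre}\label{sec:centre}

\begin{PROP}\label{prop:pivotal}
For an indecomposable exact module category $\M$ with full centre $A$, the following conditions are equivalent.
\begin{enumerate}
\item $\M$ is pivotal.
\item $\nu\cong\id_\M$ in $\D$.
\item $W\cong A$ in $\cZ$.
\item $\theta_A=1$.
\item $A$ admits the structure of a symmetric Frobenius algebra.
\end{enumerate}
\end{PROP}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma~\ref{lem:nakayama}, since $\nu$ and $\id_\M$ are simple. Clearly (2) implies (3), and (3) implies (4) by Proposition~\ref{prop:twist}. If (4) holds, then $\delta_A=0$ by~\eqref{eq:deltazero}, and Lemma~\ref{lem:unique} gives (2).

A Frobenius form $\phi\colon A\to\tid$ is symmetric when $\phi\nabla c_{A,A}(\theta_A\ot1)=\phi\nabla$. As $A$ is commutative and $\phi\nabla$ is non-degenerate, this is equivalent to $\theta_A=1$. So (5) implies (4), and it remains to find a Frobenius form when (2) and (4) hold. The left $A$-module $A^\vee$ then has trivial twist. By (D3), \eqref{eq:deltazero} and Lemma~\ref{lem:unique}, it is isomorphic to $A^{\oplus n}$. Comparing lengths gives $n=1$, so $A$ is Frobenius.
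\end{proof}

By (2), a non-zero module trace is non-degenerate. In the setting of King and Hardiman, our notion of pivotality therefore agrees with theirs~\cite[Proposition~2.10]{KH}. By (3) and~\cite[Theorem~7.2]{KH}, $W$ is then their object $\mathcal{TM}$, so Corollary~\ref{cor:fusion} contains their multiplicity formula. The pivotal module categories of~\cite{FS21} are shown there to satisfy (5), so they too are pivotal in our sense.

Let $B$ be a commutative symmetric Frobenius algebra in $\cZ$, with coproduct $\Delta$ and associated isomorphism $\Phi\colon B\to B^\vee$. It is called \emph{modular} if $i_B(\Phi\ot1)\Delta\colon B\to\LL$ is fixed by $S$~\cite[Definition~4.9]{FS17}. The main theorem of~\cite{FS17} states that modular Frobenius algebras correspond to consistent systems of bulk correlators in all genera.

\begin{COR}\label{cor:frobenius}
The full centre of an indecomposable pivotal exact module category over a modular finite tensor category is a modular Frobenius algebra.
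\end{COR}

\begin{proof}
By Proposition~\ref{prop:pivotal}, $A$ is a commutative symmetric Frobenius algebra and $W\cong A$ as a right $A$-module. The Frobenius relation and symmetry give
\[
(\Phi\ot1)\Delta=(1\ot\nabla)(\coev_A\ot1).
\]
Hence $i_A(\Phi\ot1)\Delta$ is the morphism $v$ of Theorem~\ref{thm:invariance}.
\end{proof}

Shimizu and Yadav have shown that every Lagrangian algebra in $\cZ$ is the full centre of an indecomposable exact module category~\cite{SY}. It follows that every Lagrangian algebra in $\CC$ with trivial twist is a modular Frobenius algebra.

\section{The small quantum group}\label{sec:uq}

In this section $\fld=\mathbb{C}$ and $q$ is a root of unity of prime order $\ell\ge5$. Let $\C$ be the category of finite-dimensional modules over the $\ell^3$-dimensional Hopf algebra $u_q(\mathfrak{sl}_2)$. We use the following standard facts (see, for example,~\cite{Ke}).

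The category $\C$ is modular, and its pivotal structure is given by the grouplike generator $K$. Its simple objects $V_1,\dots,V_\ell$ are self-dual, with $\dim V_n=n$, and $V_2$ generates $F$. The only simple projective object is $V_\ell$. The other blocks have simple objects $\{V_n,V_{\ell-n}\}$, and all four entries of their Cartan matrices equal $2$. The twist of $V_n$ is $q^{(n^2-1)/2}$, with the exponent taken modulo $\ell$, and $\lambda_{V_n}(V_2)=q^n+q^{-n}$.

Since $\ell$ is prime, the twists of the simple objects distinguish the blocks. Also $\lambda_{V_\ell}=\dim$, both in $\C$ and in $\overline{\C}$.

\begin{PROP}\label{prop:cartan}
For every indecomposable exact module category over $\C$, the matrix $Z$ is the Cartan matrix of $\C$.
\end{PROP}

\begin{proof}
As $\theta_W=1$, we have $Z_{IJ}=0$ unless $I$ and $J$ lie in the same block. The NIM-rep of an indecomposable exact module category is irreducible as a $\mathbb{Z}_+$-module~\cite[Section~7.7]{EGNO}. By the Perron--Frobenius theorem, the character $\dim$ occurs in it exactly once. Theorem~\ref{thm:diagonal} gives $Z_{V_\ell,V_\ell}=1$.

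Put $x=\sum_{I,J}Z_{IJ}\dim(J)\,[I]\in F$, and let $Y$ belong to a block other than that of $V_\ell$. Encircling $Y\boxtimes V_\ell$ with a $W$-loop gives $E_x(Y)\boxtimes1$. By Proposition~\ref{prop:encircle}, composed with the unit of $A$, this morphism is annihilated by $\theta_{Y\boxtimes V_\ell}-1$. The latter is invertible, so $E_x(Y)=0$. Thus $E_x$ is supported on the block of $V_\ell$. Since $E$ is injective, this confines $x$ to a line in $F$ that is independent of $\M$. The coefficient of $[V_\ell]$ in $x$ is $\ell$, so $x$ itself is independent of $\M$. The same argument for $V_\ell\boxtimes Y$ shows that $\sum_{I,J}Z_{IJ}\dim(I)\,[J]$ is independent of $\M$.

By Remark~\ref{rem:regular}, the regular module category gives the Cartan matrix. On the block $\{V_n,V_{\ell-n}\}$, the difference between $Z$ and the Cartan matrix therefore annihilates the vector $(n,\ell-n)$ on both sides. So this difference has the form
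\[
r\begin{pmatrix}(\ell-n)^2&-n(\ell-n)\\-n(\ell-n)&n^2\end{pmatrix},
\]
and $r$ is an integer because $n$ and $\ell-n$ are coprime. All its entries are at least $-2$. As $n(\ell-n)\ge4$ and $\max(n,\ell-n)\ge3$, we conclude that $r=0$.
\end{proof}

Let $y\in u_q(\mathfrak{sl}_2)$ be the Chevalley generator with $\Delta(y)=K^{-1}\ot y+y\ot1$. It generates a left coideal subalgebra $B\cong\mathbb{C}[y]/(y^\ell)$. The category $\M_0$ of finite-dimensional $B$-modules is a $\C$-module category under the tensor product of vector spaces.

\begin{PROP}\label{prop:rankone}
The module category $\M_0$ is indecomposable, exact and pivotal. Its NIM-rep is one-dimensional, with character $\lambda_{V_\ell}$.
\end{PROP}

\begin{proof}
There is a single simple $B$-module. So $\M_0$ is indecomposable, and $X$ acts on $\Nim$ by $\dim X$. By the PBW theorem, $u_q(\mathfrak{sl}_2)$ is free over $B$, so a projective $P\in\C$ is projective over $B$. Each $P\ot m$ is filtered by copies of $P$, and hence $\M_0$ is exact.

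Let $\phi\colon B\to\mathbb{C}$ take the coefficient of $y^{\ell-1}$. Expanding $\Delta(y^j)$ and using $K^\ell=1$ gives, in Sweedler notation,
\begin{equation}\label{eq:cointegral}
b_{(1)}\,\phi(b_{(2)})=\phi(b)\,K\qquad\text{for all }b\in B .
\end{equation}
Projective $B$-modules are free, and applying $\phi$ to the $B$-valued matrix trace defines a non-zero trace $t$. It suffices to check~\eqref{eq:partial} for $P=B$.

The $B$-module $X\ot B$ is free on $X\ot1$. An isomorphism onto the free module $B\ot X$ is given by $x\ot b\mapsto b_{(2)}\ot\mathcal{S}^{-1}(b_{(1)})x$, where $\mathcal{S}$ is the antipode. The space $\End_B(X\ot B)$ is spanned by the maps $f$ with $f(x\ot1)=g(x)\ot b$, where $g\in\End_{\mathbb{C}}(X)$ and $b\in B$. By~\eqref{eq:cointegral},
\[
t_{X\ot B}(f)=\phi(b_{(2)})\tr\big(\mathcal{S}^{-1}(b_{(1)})g\big)=\phi(b)\tr(K^{-1}g).
\]
On the other hand, $\coev_X(1)=\sum_jx^j\ot K^{-1}x_j$ for dual bases $(x_j)$ and $(x^j)$. So $\tr_Xf$ is multiplication by $\tr(K^{-1}g)\,b$, and $t_B(\tr_Xf)$ takes the same value.
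\end{proof}

\begin{COR}\label{cor:sharp}
The pivotal module categories $\C$ and $\M_0$ have the same modular invariant $Z$. For every non-projective $I\in\I$, the character $\lambda_I$ occurs in the NIM-rep of $\C$ but not in that of $\M_0$. Hence $[\Nim:\lambda_I]$ is a function of $Z$ if and only if $I$ is projective.
\end{COR}

\begin{proof}
Every character of the commutative algebra $F$ occurs in its regular module, and $\lambda_{V_n}\neq\lambda_{V_\ell}$ for $n<\ell$. The claims now follow from Propositions~\ref{prop:cartan} and~\ref{prop:rankone} and Theorem~\ref{thm:diagonal}.
\end{proof}

\begin{REM}\label{rem:notspecial}
Let $d=\lambda_{\tid}$ be the quantum dimension and let $n\in\M_0$. The internal Hom functor $\underline{\Hom}(n,-)$ is an exact module functor. So $m\mapsto d(\underline{\Hom}(n,m))$ is an $F$-linear map from $\Nim$ to the one-dimensional module with character $d$. This map is zero, because $d$ does not occur in $\Nim$. Any algebra in $\C$ whose category of modules is $\M_0$ has the form $\underline{\Hom}(n,n)$, and therefore has quantum dimension zero. A special symmetric Frobenius algebra has non-zero quantum dimension~\cite[Section~3]{FRS}. Thus Corollary~\ref{cor:frobenius} applies to $\M_0$, although $\M_0$ comes from no such algebra.
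\end{REM}

\appendix

\section{Sliding a morphism around a loop}

\begin{LEMMA}\label{lem:slide}
Let $\varphi\colon N\ot B\to N$ and $\psi\colon N\ot Y\to N\ot X$ be morphisms in a ribbon category. Then
\[
\tr_N\big((\varphi\ot1_X)(1_N\ot c_{X,B})(\psi\ot1_B)\big)=\tr_N\big(\psi(\varphi\ot1_Y)\big)\,c_{Y,B}(1_Y\ot\theta_B).
\]
\end{LEMMA}

\begin{proof}
Suppose first that $X=\tid$. The two partial traces are then the same planar diagram, an $N$-loop with two outer legs, read with the legs in the two possible orders. So the left-hand one is obtained from the right-hand one by the pivotal rotation
\[
\Hom(B\ot Y,\tid)\to\Hom(Y\ot B,\tid).
\]
This rotation is $h\mapsto h\,c_{Y,B}(1\ot\theta_B)$. Indeed, by naturality it is enough to take $B=Y^\vee$ and $h=\ev_Y$, where the claim is the usual formula for the evaluation $\widetilde{\ev}_Y\colon Y\ot Y^\vee\to\tid$ in a ribbon category.

For general $X$, apply this case to $(1_N\ot\widetilde{\ev}_X)(\psi\ot1_{X^\vee})\colon N\ot Y\ot X^\vee\to N$, and substitute
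\begin{align*}
\widetilde{\ev}_X\ot1_B&=(1_B\ot\widetilde{\ev}_X)(c_{X,B}\ot1)(1_X\ot c_{X^\vee,B}),\\
c_{Y\ot X^\vee,B}&=(c_{Y,B}\ot1)(1_Y\ot c_{X^\vee,B}).
\end{align*}
If $u\colon Y\ot B\to X$ is the difference of the two sides of the lemma, the result is
\[
\widetilde{\ev}_X(u\ot1_{X^\vee})(1_Y\ot c_{X^\vee,B})=0 .
\]
The braiding is invertible and $\widetilde{\ev}_X$ is non-degenerate, so $u=0$.
\end{proof}

\end{document}
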